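# The cooperativity limit of ground state cooling in a hybrid optomechanical system with an arbitrary atomic ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms inside an optomechanical cavity allow ground state cooling without sideband resolution. For weakly excited three-level atoms of cooperativity $C$, Li *et al* obtained a backaction-limited phonon number of about $1/[\eta(1+C)]$, with $\eta<1$. We determine the limit for all atomic media, whatever their level structure, saturation, gain or interactions. With the quantum noise approach, we find the exact set of reachable heating and cooling coefficients, and show that a three-level ensemble with a spin-squeezing interaction fills it. In the highly unresolved sideband regime the optimal phonon number obeys $n(n+1)=n_p$, where $n_p$ is the best value for any passive medium and is assumed far below the bath occupation. The backaction limit is thus $(\sqrt{1+4/C}-1)/2$, and the cooperativity needed for $n<1$ drops from $1$ to $1/2$. Through two sum rules, we prove that this floor holds at every optomechanical coupling strength.

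## 1. Introduction

Most quantum applications of a mechanical resonator (MR) start from a state with less than one phonon [1]. Sideband cooling prepares such a state when the cavity decay $\kappa$ is small compared with the mechanical frequency $\omega_m$ [2, 3]. For broader cavities, Stokes scattering has to be suppressed by other means. Hybrid methods use a second system for this purpose, such as two-level atoms [4], three-level atoms [5, 6], or an auxiliary cavity with or without atoms [7, 8].

The closest work is that of Li *et al* [9], who optimized the three-level scheme of Genes *et al* [5]. They showed that its cooling coefficient is at most $2\lambda^2/\kappa$, where $\lambda$ is the optomechanical coupling. They also gave three parameter conditions that reach a fraction $\eta$ of this value, with a phonon number of about $1/[\eta(1+C)]$ in the absence of mechanical damping. However, their analysis is restricted to weakly excited, noninteracting atoms and to small $\lambda$, and it gives no lower bound on the phonon number.

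There is good reason to ask whether other media do better. A parametric drive of the cavity can cancel Stokes scattering completely [10–12], and media with gain [4, 13] or with a Kerr nonlinearity [14] have been proposed for cooling. To our knowledge, the best performance allowed by a given cooperativity has not been determined.

In this paper we determine it. The main observation is that the spontaneous emission of any medium ties its noise to its linear response. This yields a bound in which the medium appears only through $C$, and we construct a medium that reaches the bound.

Section 2 defines the model. Section 3 derives the reachable coefficients, the minimum phonon number and the optimal parameter conditions. Section 4 removes the weak coupling assumption from the cooling floor. Section 5 compares the results with earlier schemes, and section 6 concludes.

## 2. Model

### 2.1. Hamiltonian

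A cavity mode $a$ is pumped by one strong laser and couples to a mechanical mode $b$ and to an atomic medium. We subtract the mean values of $a$ and $b$ and linearize the radiation pressure, but we do not linearize the atoms. In the rotating frame ($\hbar=1$),

$$H=-\delta_c a^\dagger a+\omega_m b^\dagger b+\lambda Xx+a^\dagger P+aP^\dagger+H_A, \tag{1}$$

where $X=a+a^\dagger$, $x=b+b^\dagger$ and $P=\sum_j g_j(\sigma_j-\langle\sigma_j\rangle)$. Here $\sigma_j$ is the lowering operator of the $j$th transition coupled to the cavity. The time-independent Hamiltonian $H_A$ acts on the medium alone and is otherwise arbitrary. It includes the control lasers and the mean cavity field $\bar a$, which we take to be real.

To reach the bounds we will use weakly excited $\Lambda$ atoms, with excited state $|e\rangle$ and ground states $|g\rangle$, $|r\rangle$. As in [5, 9], they are described by the bosonic modes $E=\sum_j\sigma^j_{ge}/\sqrt N$ and $R=\sum_j\sigma^j_{gr}/\sqrt N$. Then $P=g_NE$ with $g_N=g_0\sqrt N$, and

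$$H_A=-\Delta_gE^\dagger E-\Delta_{gr}R^\dagger R+\Omega_r(E^\dagger R+ER^\dagger)+\tfrac12(\mu R^2+\mu^*R^{\dagger2}). \tag{2}$$

The mode $E$ has amplitude decay rate $\gamma$, and $R$ is undamped. For $\mu=0$ this is the model of [9]. The last term is the weak-excitation form of a spin-squeezing interaction between the ground states [15].

### 2.2. Master equation and response functions

The state evolves according to

$$\dot\rho=\mathcal M\rho=-i[H,\rho]+\sum_k\left(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\right). \tag{3}$$

The $L_k$ are $\sqrt{2\kappa}\,a$, $\sqrt{2\gamma_j}\,\sigma_j$, $\sqrt{2\gamma_m(n_{th}+1)}\,b$, $\sqrt{2\gamma_mn_{th}}\,b^\dagger$, and any further operators of the medium, for example dephasing or repumping. We write

$$C=\sum_j\frac{g_j^2}{\kappa\gamma_j},\quad A_0=\frac{2\lambda^2}{\kappa},\quad s=\frac{\omega_m}{\kappa},\quad h=\sqrt{1+C+s^2},\quad C_*=(h+s)^2-1. \tag{4}$$

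Note that $C_*=C+2s(h+s)$ tends to $C$ in the highly unresolved sideband regime $s\to0$.

The system is assumed to be stable. That is, it relaxes to a steady state, and the moments and time integrals used below converge. For a linear system this means that all eigenmodes are damped.

We need two identities. Both follow from the product rule

$$\mathcal M^\dagger(YZ)=(\mathcal M^\dagger Y)Z+Y\mathcal M^\dagger Z+\sum_k[Y,L_k^\dagger][L_k,Z], \tag{5}$$

whose last term is Lindblad's dissipation function [16]. The left side has zero steady-state mean. For an operator $O$ with zero mean, define

$$\hat O(\omega)=\int_0^\infty dt\,e^{i\omega t}e^{t\mathcal M^\dagger}O,\qquad \chi_K(\omega)=\langle[\hat O(\omega),K]\rangle, \tag{6}$$

so that $\mathcal M^\dagger\hat O=-O-i\omega\hat O$. For Hermitian $O$ we have $\chi_K(\omega)=-\chi_{K^\dagger}(-\omega)^*$.

First, put $Y=\hat O$ and $Z=\hat O^\dagger$ in (5). With the quantum regression theorem and the notation $\|Z\|^2=\langle ZZ^\dagger\rangle$, this gives

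$$S_O(\omega)\equiv\int_{-\infty}^{\infty}dt\,e^{i\omega t}\langle O(t)O^\dagger(0)\rangle=2\,{\rm Re}\langle\hat OO^\dagger\rangle=\sum_k\big\|[\hat O,L_k^\dagger]\big\|^2 . \tag{7}$$

Each term on the right equals $|\chi_{L_k^\dagger}|^2$ plus a nonnegative variance.

Second, let $K$ be the creation or annihilation operator of a linearly damped bosonic mode with amplitude decay rate $\Gamma_K$. Apply (5) to $[\hat O,K]$. The commutators of $K$ with $L_k$ and $L_k^\dagger$ are numbers, and the sums over $k$ contribute $2\Gamma_K[\hat O,K]$. Since $\mathcal M^\dagger K=i[H,K]-\Gamma_KK$, we obtain

$$(\Gamma_K-i\omega)\chi_K+i\chi_{[H,K]}=\langle[O,K]\rangle. \tag{8}$$

For $K=a,a^\dagger,b,b^\dagger$ this equation does not contain $H_A$.

## 3. Results at weak coupling: Quantum noise approach

At weak coupling, the golden rule gives the heating and cooling coefficients as $A_\pm=S(\mp\omega_m)$, where $S=\lambda^2S_X$ and $S_X$ is evaluated with the MR decoupled [2, 17]. Throughout, a subscript $\pm$ denotes the value at $\mp\omega_m$.

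### 3.1. Noise spectrum and the lower bound

Take $O=X$, and set $y=\kappa\chi_{a^\dagger}$ and $\nu=(\omega+\delta_c)/\kappa$. Equation (8) for $K=a^\dagger$ reads

$$(1-i\nu)y+i\chi_{P^\dagger}=1. \tag{9}$$

The Cauchy–Schwarz inequality gives $\sum_j\gamma_j|\chi_{\sigma_j^\dagger}|^2\ge|\chi_{P^\dagger}|^2/(\kappa C)$. Keeping only the cavity decay and the spontaneous emission in (7), we find

$$S(\omega)\ge A_0\left[|y|^2+\frac{|1-(1-i\nu)y|^2}{C}\right]. \tag{10}$$

To complete the square, introduce $z(\omega)$ and a Lorentzian $B(\omega)$ by

$$y=\frac{1+i\nu+\sqrt C\,z}{1+C+\nu^2},\qquad B=\frac{A_0}{1+C+\nu^2}. \tag{11}$$

Then (10) becomes

$$S(\omega)\ge B(\omega)\left[1+|z(\omega)|^2\right]. \tag{12}$$

The asymmetry of the spectrum is fixed by the same response function. Indeed $S_X(\omega)-S_X(-\omega)=2\,{\rm Re}\,\chi_X(\omega)$, so

$$A_--A_+=A_0\,{\rm Re}(y_--y_+)=B_-(1+\sqrt C\,{\rm Re}\,z_-)-B_+(1+\sqrt C\,{\rm Re}\,z_+). \tag{13}$$

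### 3.2. Heating/cooling coefficient and mean phonon number

By (12), we can write $A_-=B_-+p^2$ and $A_+=B_++q^2$ with $p\ge\sqrt{B_-}|z_-|$ and $q\ge\sqrt{B_+}|z_+|$. Inserting this into (13) gives the central result:

$$\boxed{\;A_-=B_-+p^2,\quad A_+=B_++q^2,\quad |p^2-q^2|\le\sqrt C\left(\sqrt{B_-}\,p+\sqrt{B_+}\,q\right),\quad p,q\ge0.\;} \tag{14}$$

*Every stable medium of cooperativity $C$ obeys (14). Conversely, for any $\kappa$, $\gamma$, $C$, $\omega_m$ and $\delta_c$, every point of (14) is reached or approached arbitrarily closely by a stable three-level ensemble (2).* The converse is proved in Appendix A.

When the cooling rate $W=A_--A_++2\gamma_m$ is positive, the final phonon number is $n_{ss}=(A_++2\gamma_mn_{th})/W$. Hence a steady state with $n_{ss}\le n$ exists if and only if

$$nA_--(n+1)A_+\ge2\gamma_m(n_{th}-n). \tag{15}$$

Let $\Phi(n)$ be the maximum of the left side over (14), for $n>0$. For $0<\tau<1$, the constraint in (14) implies

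$$np^2-(n+1)q^2\le-\tau p^2-(1-\tau)q^2+(n+\tau)\sqrt C\left(\sqrt{B_-}\,p+\sqrt{B_+}\,q\right).$$

The right side is largest at $p=(n+\tau)\sqrt{CB_-}/(2\tau)$ and $q=(n+\tau)\sqrt{CB_+}/(2-2\tau)$. This leads to

$$\Phi(n)=nB_--(n+1)B_++\frac C4\min_{0<\tau<1}(n+\tau)^2\left(\frac{B_-}{\tau}+\frac{B_+}{1-\tau}\right). \tag{16}$$

To see that (16) is an equality, note that the minimum is interior. The vanishing of the $\tau$-derivative there is exactly the equation $p^2-q^2=\sqrt C(\sqrt{B_-}p+\sqrt{B_+}q)$, so the maximizing point belongs to (14). The exact cooling limit at a given $\delta_c$ is therefore the smallest $n$ with $\Phi(n)\ge2\gamma_m(n_{th}-n)$.

We can also give a closed form that holds for all $\delta_c$. Let $B_>$ and $B_<$ be the larger and smaller of

$$B_\pm=\frac{A_0}{h^2+\delta_c^2/\kappa^2\mp2s\delta_c/\kappa}.$$

Then $B_<\le A_0/h^2$. Since $h^2+\delta_c^2/\kappa^2\ge2h|\delta_c|/\kappa$, we also have $B_>/B_<\le\varrho\equiv(h+s)/(h-s)$, where $(1+C)\varrho=1+C_*$. The choice $\tau=n/(2n+1)$ bounds the last term of (16) by $Cn(n+1)B_>$. Thus

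$$\Phi(n)\le B_<\left[(\varrho-1)n+\varrho Cn(n+1)-1\right]\le B_<\left[C_*n(n+1)-1\right]. \tag{17}$$

Whenever $n_{ss}\le n_{th}$ or $\gamma_m=0$, (15) and (17) yield

$$\boxed{\;C_*\,n_{ss}(n_{ss}+1)\ge1+\frac{h^2\kappa\gamma_m}{\lambda^2}(n_{th}-n_{ss}).\;} \tag{18}$$

### 3.3. Optimal parameter conditions

*The optimal medium.* Let $n$ be the positive root of

$$C\,n(n+1)=1+\frac{h^2\kappa\gamma_m}{\lambda^2}(n_{th}-n). \tag{19}$$

Choose $\delta_c=\Delta_g=0$, $z_-=\sqrt C(n+1)$ and $z_+=-\sqrt Cn$. Appendix A supplies the values of $\Delta_{gr}$ and $\mu$ that realize these responses. The coefficients are

$$A_-=\frac{A_0}{h^2}\left[1+C(n+1)^2\right],\qquad A_+=\frac{A_0}{h^2}\left[1+Cn^2\right]. \tag{20}$$

They make (15) an equality, so $n_{ss}=n$. The achieved value (19) differs from the bound (18) only in having $C$ in place of $C_*$, and the two coincide as $s\to0$.

The conditions are simple when $\omega_m$ and $\gamma_E\equiv\Omega_r^2/[\gamma(1+C)]$ are small compared with $\kappa$ and $\gamma$:

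$$\delta_c=\Delta_g=0,\qquad\Delta_{gr}=-\frac{2n^2+2n+1}{2n+1}\,\omega_m,\qquad\mu=-\frac{2n(n+1)}{2n+1}\,\omega_m+i\gamma_E. \tag{21}$$

As a check, eliminating $a$ and $E$ from the Langevin equations in this limit gives

$$S(\omega)=\frac{A_0}{1+C}\left\{1+\frac{C\gamma_E^2\,[\omega+(2n+1)\omega_m]^2}{(\omega^2-\omega_m^2)^2+4\gamma_E^2\omega^2}\right\}, \tag{22}$$

which reproduces (20) at $\omega=\pm\omega_m$.

*Passive media.* We call a medium passive if it is linear, its Hamiltonian conserves the number of excitations, and its baths are in vacuum. The media of [5, 9] are passive. In this case $S_X$ is the spectrum of $\langle[a(t),a^\dagger]\rangle$, so $S=A_0\,{\rm Re}\,y=B(1+\sqrt C\,{\rm Re}\,z)$. Comparison with (12) gives $|z|\le\sqrt C$, and hence $B\le S\le(1+C)B$.

For such a medium, the last term of (16) is replaced by $CnB_-$. This is strictly smaller, because $(n+\tau)^2\ge4n\tau$ and $B_+>0$. The ensemble (2) therefore outperforms every passive medium, for all parameter values. Repeating the steps that led to (18) gives

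$$C_*\,n_{ss}\ge1+\frac{h^2\kappa\gamma_m}{\lambda^2}(n_{th}-n_{ss})\qquad\text{(passive media)}. \tag{23}$$

The conditions of [9] approach this bound as $\eta\to1$ and $s\to0$. For $\gamma_m=0$ it is attained at every $s$ by

$$\mu=\Delta_g=\Delta_{gr}=0,\qquad\delta_c=-\kappa h,\qquad\Omega_r^2=\omega_m^2+\gamma\omega_m(h+s). \tag{24}$$

Indeed, here $1/y=1-i\nu+C\gamma/[\gamma-i(\omega-\Omega_r^2/\omega)]$. This gives $A_-=A_0(h+s)/(2h)$ and $A_+=A_0/[2h(h+s)]$, so that $n_{ss}=1/C_*$. The atoms then sit in a dark state, a configuration also used for the cavity cooling of a trapped atom [18].

*Noninteracting atoms at large $C$.* The interaction $\mu$ can be replaced by saturation. Suppose that $|e\rangle$ is far detuned, and that the mean cavity field drives the Raman transition with light-shifted detuning $\Delta$, where

$$\Delta=\omega_m\cos2\vartheta,\qquad\frac{2g_0\bar a\,\Omega_r}{\Delta_g}=\omega_m\sin2\vartheta,\qquad\cos2\vartheta=\frac1{2n+1}. \tag{25}$$

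Appendix B shows, in the standard dressed-atom approximation with $s\to0$, that this gives (20) up to $O(A_0/C)$ at fixed $n$. It uses only the atoms and the two lasers of [9].

## 4. Results at arbitrary coupling: Sum rule approach

For large $\lambda$ the mechanical line can shift, broaden or split, and the golden rule no longer applies. We therefore return to the full master equation and take $O=x$.

Write $u=\chi_{b^\dagger}$, $v=\chi_b$ and $f=-i\lambda(u+v)$. These satisfy $v(\omega)=-u(-\omega)^*$ and $f(-\omega)=f(\omega)^*$. Equation (8) for $K=a^\dagger,b^\dagger,b$ gives

$$\begin{aligned}\kappa(1-i\nu)\chi_{a^\dagger}+i\chi_{P^\dagger}&=f,\\ [\gamma_m-i(\omega-\omega_m)]u+i\lambda\chi_X&=1,\\ [\gamma_m-i(\omega+\omega_m)]v-i\lambda\chi_X&=-1.\end{aligned} \tag{26}$$

Remove the squared means of the two mechanical terms from (7), by defining

$$Q(\omega)=S_x(\omega)-2\gamma_m\left[(n_{th}+1)|u|^2+n_{th}|v|^2\right]\ge2\kappa|\chi_{a^\dagger}|^2+\frac{2|\chi_{P^\dagger}|^2}{\kappa C}. \tag{27}$$

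Multiply the second line of (26) by $u^*$ and the third by $-v^*$, add them, and take the real part. Together with $S_x(\omega)-S_x(-\omega)=2\,{\rm Re}(u+v)$, this gives

$$Q(\omega)-Q(-\omega)=2\,{\rm Re}(f^*\chi_X). \tag{28}$$

If $f\ne0$, put $y=\kappa\chi_{a^\dagger}/f$. Then (27) and (28) are precisely (10) and (13), with $(A_-,A_+,\omega_m,A_0)$ replaced by $(Q(\omega),Q(-\omega),\omega,2|f|^2/\kappa)$.

Let $C_*(\omega)$ denote $C_*$ evaluated at $s=\omega/\kappa$. Applying (17) with $n(n+1)=1/C_*(\omega)$ gives $nQ(\omega)\le(n+1)Q(-\omega)$. Equivalently, for every $\omega>0$,

$$Q(\omega)+Q(-\omega)\ge\sqrt{1+4/C_*(\omega)}\;[Q(\omega)-Q(-\omega)]. \tag{29}$$

This also holds if $f=0$, since the right side then vanishes.

Next we relate $Q$ to the phonon number. From $\mathcal M^\dagger x=-i\omega_m(b-b^\dagger)-\gamma_mx$ we have

$$\hat b=\frac{(\omega_m+\omega+i\gamma_m)\hat x-ix}{2\omega_m},\qquad\widehat{b^\dagger}=\hat x-\hat b.$$

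The operator $x$ commutes with every $L_k^\dagger$ except the mechanical ones, for which the commutator is a number. The terms proportional to $x$ therefore affect only the two means that were removed from $Q$. Integrating (7) over frequency for $O=b$ and $O=b^\dagger$ gives

$$\begin{aligned}n_{ss}+1&=\int\frac{d\omega}{2\pi}\frac{(\omega+\omega_m)^2+\gamma_m^2}{4\omega_m^2}Q(\omega)+(n_{th}+1)U+n_{th}V,\\ n_{ss}&=\int\frac{d\omega}{2\pi}\frac{(\omega-\omega_m)^2+\gamma_m^2}{4\omega_m^2}Q(\omega)+n_{th}U+(n_{th}+1)V.\end{aligned}$$

Here $U$ and $V$ are the integrals of $2\gamma_m|\langle[\hat b,b^\dagger]\rangle|^2$ and $2\gamma_m|\langle[\hat b,b]\rangle|^2$ over $d\omega/2\pi$. The difference and the sum are the two sum rules

$$\begin{aligned}1&=\int_0^\infty\frac{d\omega}{2\pi}\frac{\omega}{\omega_m}[Q(\omega)-Q(-\omega)]+U-V,\\ 2n_{ss}+1&=\int_0^\infty\frac{d\omega}{2\pi}\frac{\omega^2+\omega_m^2+\gamma_m^2}{2\omega_m^2}[Q(\omega)+Q(-\omega)]+(2n_{th}+1)(U+V).\end{aligned} \tag{30}$$

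We compare them term by term, using (29) and $Q,U,V\ge0$. With $\omega=\omega_me^\ell$, the result is $n_{ss}\ge\min(n_{th},n_0)$, where $2n_0+1=\inf_\ell\cosh\ell\,\sqrt{1+4/C_*(\omega)}$. For $\gamma_m=0$ we have $U=V=0$, and simply $n_{ss}\ge n_0$. The definition of $n_0$ can be rewritten as

$$n_0(n_0+1)=\inf_\ell\left[\frac{\cosh^2\ell}{C_*(\omega)}+\frac{\sinh^2\ell}{4}\right]. \tag{31}$$

For $\ell\le0$ the bracket is at least $1/C_*$, because $C_*(\omega)$ is increasing. For $\ell>0$, put $T=\tanh\ell$ and $\beta=1-C/C_*$. By (4), $C_*(\omega)-C\le e^{2\ell}(C_*-C)$, so

$$\frac{C_*(\omega)}{\cosh^2\ell}\le C_*\left[1+2\beta T+(2\beta-1)T^2\right]\le C_*(1+\beta T)^2.$$

The bracket in (31) is then at least $(1-\beta T)^2/C_*+T^2/4$, whose minimum over real $T$ is $1/(C_*+4\beta^2)$.

Consequently, *for every medium, detuning and coupling strength, a stable steady state with $n_{ss}<n_{th}$, or with $\gamma_m=0$, satisfies*

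$$\boxed{\;n_{ss}(n_{ss}+1)\ge\frac{1}{C_*+4(1-C/C_*)^2}.\;} \tag{32}$$

As $s\to0$, the right side tends to $1/C$, which is the value achieved in (19) for $\gamma_m=0$. The backaction limit in this regime, over all media and all $\lambda$, is therefore

$$n_{\min}=\tfrac12\left(\sqrt{1+4/C}-1\right). \tag{33}$$

## 5. Discussion

We first compare these results with [9], and then with more recent methods.

Firstly, the backaction limit is lowered to its final value. For $s\to0$, passive media give at best $1/C$, whereas (33) behaves as $C^{-1/2}$ at small $C$. Cooling below one phonon is possible exactly when $C>1/2$, while passive media need $C>1$.

At large $C$ this gain is small, and the main content of (32) is that the $1/C$ law cannot be beaten. Take the parameters of [9], namely $\kappa=5\omega_m$, $\gamma=15\omega_m$ and $g_N=5000\omega_m$. The passive setting (24) gives $n_{ss}=2.998\times10^{-6}$, against $3.06\times10^{-6}$ for the conditions of [9] with $\eta=0.98$. No medium and no coupling strength can improve on (24) by more than about three parts per million.

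Secondly, the gain is substantial at large $C$ when the mechanical bath dominates. By (20), the optical damping is about $(2n+1)A_0$, which exceeds the supremum $A_0$ found in [9]. At weak coupling and for $1\ll n_{ss}\ll n_{th}$, the phonon number then scales as $\sqrt{\kappa\gamma_mn_{th}}/\lambda$, instead of the square of this quantity. The table evaluates the closed formulas for the same parameters, with $\lambda=0.02\omega_m$ and $\gamma_m=2\times10^{-7}\omega_m$ as in [9].

| | Conditions of [9], $\eta=0.98$ | Passive bound (23) | This work (19) |
|---|---|---|---|
| $n_{ss}$ at $n_{th}=300$ | 0.76 | 0.75 | 0.50 |
| $n_{ss}$ at $n_{th}=3\times10^4$ | 76 | 75 | 8.2 |
| Largest $n_{th}$ with $n_{ss}<1$ | $\approx390$ | $\approx400$ | $\approx800$ |

By (18), the last column is optimal to within $0.1\%$.

Thirdly, the idea of improving cooling with a pair-creation term comes from intracavity squeezing [10–12], and in [14] that term is supplied by Kerr magnons. Our results show that its location matters. If it belongs to a medium of finite cooperativity, then $A_+\ge B_+>0$, and complete cancellation of Stokes scattering is impossible. The same holds for an auxiliary cavity with arbitrary contents, since $\sigma_j$ may be its field operator.

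A lossless parametric drive acting directly on $a$ escapes this floor. However, it still obeys $A_\pm\ge A_0|y_\pm|^2$ and the first equality in (13), which do not depend on the Hamiltonian. At the operating point $A_+=0$ of [10–12], these relations force $A_-\le A_0$. This gives $n_{ss}\gtrsim0.75$ in the first row of the table. The optimum (20) does better by accepting some heating in exchange for faster cooling.

Finally, we note the scope of the results. The bounds concern steady states of (1) and (3). They do not cover squeezed input light [19], feedback of the cavity output [20], modulated pumps [21], or direct coupling of the atoms to the MR. The temperature-dependent formulas rely on the golden rule, whereas (32) does not. The lower bounds allow ground-state decoherence, but the schemes that reach them neglect it, as [9] does. Inequalities between noise and response are familiar from quantum measurement theory [17, 22]. The new step here is to combine one with (9) and (13), which eliminates the medium.

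## 6. Conclusion

We have found the exact set of heating and cooling coefficients that an atomic medium of cooperativity $C$ can produce in an optomechanical cavity. A three-level ensemble with a spin-squeezing interaction fills this set and cools further than every passive medium. In the highly unresolved sideband regime, the optimum replaces $n$ by $n(n+1)$ in the passive cooling formula. Spontaneous emission leaves the floor $n(n+1)=1/C$, which no level scheme, interaction or increase of the optomechanical coupling can lower.

## Appendix A. Solution of the parameter conditions and stability

Take a point of (14). We can choose a phase $\phi$ such that $z_-=pe^{i\phi}/\sqrt{B_-}$ and $z_+=-qe^{i\phi}/\sqrt{B_+}$ satisfy (13). Equivalently,

$$B_-\left(|z_-|^2-\sqrt C\,{\rm Re}\,z_-\right)=B_+\left(|z_+|^2-\sqrt C\,{\rm Re}\,z_+\right). \tag{A.1}$$

For the model (2), the commutators in (7) are numbers and only $a$ and $E$ are damped, so (12) is an equality. It is thus enough to realize these $z_\pm$ in a stable system.

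*Parameters.* Put $\alpha=\chi_{a^\dagger}$, $\varepsilon=\chi_{E^\dagger}$ and $r=\Omega_r\chi_{R^\dagger}$. Equation (8) gives

$$\begin{aligned}[\kappa-i(\omega+\delta_c)]\alpha+ig_N\varepsilon&=1,\\ [\gamma-i(\omega+\Delta_g)]\varepsilon+ig_N\alpha+ir&=0,\\ (\omega+\Delta_{gr})\,r(\omega)+\mu\,r(-\omega)^*&=\Omega_r^2\,\varepsilon(\omega).\end{aligned} \tag{A.2}$$

Define

$$G(\omega)=\left[\gamma-i(\omega+\Delta_g)+\frac{g_N^2}{\kappa-i(\omega+\delta_c)}\right]^{-1}.$$

As functions of $\Delta_g$, ${\rm Re}\,G_-$ and ${\rm Re}\,G_+$ are positive Lorentzians with the same area $\pi$. They must therefore be equal somewhere, and we fix $\Delta_g$ at such a point. For $\delta_c=0$ we can take $\Delta_g=0$.

The targets $z_\pm$ fix $\alpha_\pm$ through (11). The first two lines of (A.2) then fix $\varepsilon_\pm$ and $r_\pm$. Multiplying these lines by $\alpha^*$ and $\varepsilon^*$ and adding the real parts gives

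$${\rm Im}(\varepsilon r^*)={\rm Re}\,\alpha-\kappa|\alpha|^2-\gamma|\varepsilon|^2=\frac{B}{\kappa A_0}\left(\sqrt C\,{\rm Re}\,z-|z|^2\right). \tag{A.3}$$

By (A.1), this quantity is the same at both sidebands.

Suppose that $r_\pm\ne0$ and $|r_-|\ne|r_+|$. Multiply the third line of (A.2) by $r(\omega)^*$ and subtract its two versions at $\pm\omega_m$. We find that both versions are satisfied by

$$\Delta_{gr}=\frac{\Omega_r^2(\varepsilon_-r_-^*-\varepsilon_+r_+^*)-\omega_m(|r_-|^2+|r_+|^2)}{|r_-|^2-|r_+|^2},\qquad\mu=\frac{\Omega_r^2\varepsilon_--(\omega_m+\Delta_{gr})r_-}{r_+^*}. \tag{A.4}$$

By (A.3), $\Delta_{gr}$ is real, as required.

*Stability.* The drive $\Omega_r$ is still free. At $\Omega_r=0$, the four eigenmodes of $a$, $E$ and their adjoints are damped, and they remain so for small $\Omega_r$. The other two eigenfrequencies follow from the homogeneous form of (A.2):

$$\left[\omega+\Delta_{gr}+i\Omega_r^2G(\omega)\right]\left[\omega-\Delta_{gr}+i\Omega_r^2G(-\omega^*)^*\right]+|\mu|^2=0.$$

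The third line of (A.2) implies that the real number $\Delta_{gr}^2-|\mu|^2$ equals $\omega_m^2+O(\Omega_r^2)$. These two roots thus lie near $\pm\omega_m$. Since ${\rm Re}\,G_-={\rm Re}\,G_+$, both have

$${\rm Im}\,\omega=-\Omega_r^2\,{\rm Re}\,G_-+O(\Omega_r^4).$$

The system is therefore stable for small $\Omega_r>0$. The solution of (A.2) is then unique, and it equals the target.

*Exceptional targets.* Each $r_\pm$ is a nonconstant complex affine function of $z_\pm$. By (A.3), its zero lies on the circle $|z-\sqrt C/2|=\sqrt C/2$. Condition (A.1) involves only the radii $|z_\pm-\sqrt C/2|$. We can increase both radii slightly, preserving (A.1), so that neither equals $0$ or $\sqrt C/2$. This makes $r_\pm\ne0$. A small rotation of $z_-$ about $\sqrt C/2$ then makes $|r_-|\ne|r_+|$. Every exceptional target is thus a limit of realizable ones, which completes the proof.

For the choice in section 3.3, write $\zeta=z/\sqrt C$, so that $\zeta_-=n+1$ and $\zeta_+=-n$. At $\omega=\pm\omega_m$,

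$$\varepsilon=\frac{C\,[1-(1-i\omega/\kappa)\zeta]}{ig_Nh^2},\qquad r=-\frac{g_N}{\kappa h^2}\left[\left(1+C-\frac{\omega^2}{\kappa\gamma}\right)\zeta+i\left(\frac\omega\kappa+\frac\omega\gamma\right)(1-\zeta)\right].$$

This target is exceptional only if $|1+C-\omega_m^2/(\kappa\gamma)|=\omega_m/\kappa+\omega_m/\gamma$. In all other cases (20) is attained exactly. For $\omega_m,\gamma_E\ll\kappa,\gamma$, (A.4) reduces to (21).

## Appendix B. Saturated three-level atoms

Let $\Delta_g$ and $\Omega_r$ be large compared with the other rates, with $\epsilon=\Omega_r/\Delta_g\ll1$. Adiabatic elimination of $|e\rangle$ [23] replaces $\sigma_{ge}$ by $\epsilon\sigma$, where $\sigma=|g\rangle\langle r|$. Each atom becomes a two-level system with Hamiltonian $-\Delta\sigma^\dagger\sigma+\epsilon g_0\bar a(\sigma+\sigma^\dagger)$. Its cavity coupling is $\epsilon g_0$ and its decay rate is $\epsilon^2\gamma$, so $C$ is unchanged. We take $\delta_c=0$, $(1+C)\epsilon^2\gamma\ll\omega_m\ll\kappa$, and $N$ large at fixed $C$.

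Under (25), the dressed state $|1\rangle=\cos\vartheta|g\rangle+\sin\vartheta|r\rangle$ lies $\omega_m$ above $|2\rangle=\cos\vartheta|r\rangle-\sin\vartheta|g\rangle$. The Mollow sidebands [24] then coincide with the mechanical sidebands. In this basis,

$$\sigma=\cos^2\vartheta\,|1\rangle\langle2|-\sin^2\vartheta\,|2\rangle\langle1|+\tfrac12\sin2\vartheta\,\big(|1\rangle\langle1|-|2\rangle\langle2|\big).$$

In the secular approximation, the populations obey $\pi_2/\pi_1=\tan^4\vartheta$, and the coherence decays at the rate $\Gamma=\epsilon^2\gamma(1+\tfrac12\sin^22\vartheta)$.

Put $d=\pi_1-\pi_2>0$. The collective coherence $\Sigma=\sum_j|1\rangle\langle2|_j/\sqrt{Nd}$ is a bosonic mode with frequency $-\omega_m$, damping $\Gamma$ and bath occupation $\pi_2/d$. The diagonal part of $\sigma$ contributes only near $\omega=0$. At the sidebands we therefore have

$$P=\epsilon g_N\sqrt d\,\left(\cos^2\vartheta\,\Sigma-\sin^2\vartheta\,\Sigma^\dagger\right).$$

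Define $C_1=\epsilon^2g_N^2d/(\kappa\Gamma)$, which is proportional to $C$, and $\xi=i\epsilon g_N\sqrt d\,\chi_{\Sigma^\dagger}(-\omega_m)$. The resonant terms of (8) give

$$y_+=1-\xi\cos^2\vartheta,\qquad y_-^*=1+\xi\sin^2\vartheta,\qquad\xi=C_1\left(y_+\cos^2\vartheta+y_-^*\sin^2\vartheta\right),$$

whose solution is $\xi=(\cos2\vartheta+1/C_1)^{-1}$. The cavity changes the damping of $\Sigma$ to $\Gamma(1+C_1\cos2\vartheta)>0$, so the system is stable. Equation (7) now yields

$$A_+=A_0\left(y_+^2+\frac{\pi_1\xi^2}{dC_1}\right),\qquad A_-=A_0\left(y_-^2+\frac{\pi_2\xi^2}{dC_1}\right).$$

For $\cos2\vartheta=1/(2n+1)$, these are $A_+=A_0[n^2+O(1/C)]$ and $A_-=A_0[(n+1)^2+O(1/C)]$, in agreement with (20).
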